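# A short proof of the Durand–Jaffard theorem on Lévy fields, without the admissibility condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand and Jaffard determined the spectrum of singularities of Mori's Lévy fields, together with the Hausdorff measures and large intersection properties of their singularity sets. We give a short, self-contained proof of these results and remove their admissibility hypothesis on the Lévy measure. The analytic part is one telescoping sum. The geometric part is one variance estimate, followed by Baire's theorem applied to the complement of a cover.

## 1. Introduction

### The field

Let $d\ge1$. Let $\nu$ be a measure on $\mathbb S^{d-1}\times(\mathbb R\setminus\{0\})$, invariant under $(s,x)\mapsto(-s,-x)$, with $\int(1\wedge x^2)\,d\nu<\infty$. For Borel $I\subset(0,1]$ put $\pi(I)=\nu(\mathbb S^{d-1}\times I)$. The *index* of $\nu$ is
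$$\beta=\inf\Big\{\gamma\ge0:\int x^\gamma\,\pi(dx)<\infty\Big\}\in[0,2].$$
We use the conventions $1/0=\infty$ and $\inf\emptyset=\infty$.

Let $(\rho_n,s_n,X_n)$ be the atoms of a Poisson process with intensity $\Lambda=\mathbf 1_{\rho>0}\,d\rho\,\nu(ds,dx)$. Put
$$H_n=\{t\in\mathbb R^d:\langle s_n,t\rangle=\rho_n\},\qquad J=\bigcup_nH_n .$$
Let $I_0=(1,\infty)$ and $b_0=0$. For $j\ge1$ let $I_j=(2^{-j},2^{1-j}]$ and $b_j=\int_{x\in I_j}xs\,\nu(ds,dx)$. The jump field is
$$L=\sum_{j\ge0}L_j,\qquad L_j(t)=\sum_{n:\,|X_n|\in I_j}X_n\mathbf 1_{\{\rho_n<\langle s_n,t\rangle\}}-\langle b_j,t\rangle .$$

A *canonical Lévy field* is $Y=\langle a,\cdot\rangle+B+L$. Here $a\in\mathbb R^d$, and $B$ is an independent continuous centred Gaussian field with $B(0)=0$ and
$$\mathbb E\big[(B(t)-B(u))^2\big]=\tfrac12\int|\langle s,t-u\rangle|\,\mu(ds)$$
for a finite symmetric measure $\mu$ on $\mathbb S^{d-1}$.

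A function $Z$ belongs to $C^\alpha(t)$ if $|Z(u)-p(u)|\le C|u-t|^\alpha$ near $t$ for some polynomial $p$ of degree less than $\alpha$. The Hölder exponent $\alpha_Z(t)$ is the supremum of such $\alpha>0$, or $0$ if there are none. The iso-Hölder sets and the singularity sets of $L$ are
$$E(h)=\{t:\alpha_L(t)=h\},\qquad E'(h)=\{t\notin J:\alpha_L(t)\le h\}.$$

### Gauges and large intersection

Let $\mathfrak D_d$ be the set of nondecreasing functions $f$ on $[0,\infty)$ with $f(0+)=f(0)=0$ such that $f(r)/r^d$ is positive and nonincreasing on some interval $(0,\varepsilon)$. Let $\varepsilon_f$ be the largest such $\varepsilon\le1$. Write $|S|$ for diameter, $\operatorname{vol}$ for Lebesgue measure and $\mathcal H^f$ for Hausdorff measure.

For $0<\delta\le\varepsilon_f$, let $\mathcal M^f_\delta(S)$ be the infimum of $\sum f(|Q_i|)$ over all covers of $S$ by half-open dyadic cubes $Q_i$ of diameter less than $\delta$. Write $f'\prec f$ if $f'/f$ tends monotonically to infinity at $0$.

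The large intersection class $\mathrm G^f(W)$ of Durand [D1], which generalizes Falconer's [F], consists of the $G_\delta$ sets $S$ such that
$$\mathcal M^{f'}_{\varepsilon_{f'}}(S\cap U)=\mathcal M^{f'}_{\varepsilon_{f'}}(U)\quad\text{for all open }U\subset W\text{ and all }f'\in\mathfrak D_d\text{ with }f'\prec f .$$
Finally, for $g\in\mathfrak D_1$ put
$$\hat g(r)=r^{d-1}g(r),\qquad h_\nu(g)=\inf\Big\{\alpha>0:\int g(x^{1/\alpha})\,\pi(dx)=\infty\Big\}.$$
The last integral is nondecreasing in $\alpha$.

**Theorem.** *Almost surely the series defining $L$ converges locally uniformly, and the following hold simultaneously for all $h\ge0$, all $g\in\mathfrak D_1$ and all nonempty open $W\subset\mathbb R^d$.*

**(a)** *We have $\alpha_L\le1/\beta$ everywhere, with equality almost everywhere. If $\beta>0$ and $h\le1/\beta$, then*
$$\dim_{\rm H}(E(h)\cap W)=d-1+\beta h .$$

**(b)** *If $h<h_\nu(g)$, then $\mathcal H^{\hat g}(E(h))=\mathcal H^{\hat g}(E'(h))=0$ and $E'(h)\notin\mathrm G^{\hat g}(W)$.*

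**(c)** *If $h_\nu(g)\le h<1/\beta$, then $E'(h)\in\mathrm G^{\hat g}(W)$ and $\mathcal H^{\hat g}(E'(h)\cap W)=\infty$. If moreover $h=h_\nu(g)$, then $\mathcal H^{\hat g}(E(h)\cap W)=\infty$.*

**(d)** *If $\mu=0$, then $\alpha_Y=\alpha_L$. If $\mu\ne0$, then $\alpha_B\equiv1/2$ and $\alpha_Y=\min(\alpha_L,1/2)$. In the latter case, for $\beta>0$, the set $\{\alpha_Y=h\}\cap W$ has dimension $d-1+\beta h$ if $h<1/2$, has dimension $d$ if $h=1/2$, and is empty if $h>1/2$.*

### Earlier work

For $d=1$, the spectrum is due to Jaffard [J], and the results on gauges and large intersection to Durand [D2]. Durand and Jaffard [DJ] proved (a)–(d) in every dimension under the *admissibility* condition
$$\sum_{j\ge1}2^{-j}\sqrt{j\,\pi(I_j)}<\infty .$$
These are their Theorems 2, 3, 4 and 6, Proposition 4 and Corollary 1, in the arXiv numbering. The condition fails, for example, for $\pi(dx)=x^{-3}\log^{-2}(e/x)\,dx$. Balança [Ba] gave a new proof of the spectrum for $d=1$ that needs no such condition. I know of no proof for $d\ge2$ other than [DJ].

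One step of [DJ] invokes a transference theorem akin to the mass transference principle [BV]. Shorter proofs of such theorems were later found by Hussain and Simmons [HS], Eriksson-Bique [EB] and He [He]. To use a transference theorem here, one must still prove that enlarged limsup sets have full measure, on a single event for all gauges.

### What is new

Statements (a)–(d) are proved in all dimensions without admissibility, and both halves of the proof are simpler.

1. **Regularity.** A single telescoping sum (Lemma 1) gives both the convergence of the series and the required bound on increments. It replaces the two-parameter estimates and the two-regime net argument of [DJ, §13].

2. **Geometry.** The lower bound in [DJ, §§11–12] uses large deviations for the distribution of hyperplanes along lines, with separate cases for atoms of $\pi$. It then uses a quasi-independent Borel–Cantelli argument, an imported transference theorem, and the imported stability of $\mathrm G^f(W)$ under intersections. Lemma 6 and Proposition 7 replace all of these. We compare the number of large cubes in a cover with the number of large jumps. This comparison involves no gauge, so one event serves for all gauges.

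We use only textbook tools: the exponential formula and the strong law for Poisson processes, basic martingale theorems, the Borel–Cantelli lemma, Baire's theorem and Kolmogorov's continuity criterion.

Several ideas are borrowed. Reading the exponent off the approximation by jumps is the strategy of [J] and [DJ]. Chaining with a truncation that depends on the scale is classical for set-indexed processes [BP, O]. Net measures entered this subject through [F], and Lemma 6 is a ubiquity statement in the spirit of [BDV]. Deriving both Hausdorff measure and large intersection from one content estimate is the viewpoint of [He]; see also [EB].

## 2. Preliminaries

For $t\in\mathbb R^d$, $r>0$ and Borel $I\subset(0,1]$,
$$\Lambda\{(\rho,s,x):|\rho-\langle s,t\rangle|\le r,\ |x|\in I\}=2r\,\pi(I).\tag{1}$$
To see this, apply $(\rho,s,x)\mapsto(-\rho,-s,-x)$ to the part where $x<0$; then $x\in I$ and $\rho$ ranges over $\mathbb R$. Thus the number of $n$ with $\operatorname{dist}(t,H_n)\le r$ and $|X_n|\in I$ is Poisson with mean $2r\pi(I)$.

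Almost surely the $\rho_n$ are distinct, so the $H_n$ are distinct. Also, for every $\eta>0$, the hyperplanes with $|X_n|\ge\eta$ form a locally finite family. We work on this event.

For $\alpha>0$ and $0<\eta\le1$ define
$$O(\alpha,\eta)=\bigcup_{|X_n|<\eta}\{t:\operatorname{dist}(t,H_n)<|X_n|^{1/\alpha}\},\qquad K(\alpha)=\bigcap_{\eta}O(\alpha,\eta),$$
$$A(t)=\inf\{\alpha>0:t\in K(\alpha)\}.$$
The sets $O(\alpha,\eta)$ are open and increase with both parameters.

Put $T(y)=\pi([y,1])$, and let $D_R$ be the closed ball of integer radius $R$ about $0$. An *$r$-net* of $D_R$ means a deterministic set of $O(r^{-d})$ points of $D_R$ that comes within distance $r$ of every point of $D_R$. Constants $C$ may change from line to line.

## 3. The Hölder exponent

Write $L_{k,m}=\sum_{k<j\le m}L_j$.

**Lemma 1.** *Fix $R$, and let $\gamma>0$ satisfy $\int x^\gamma\,d\pi<\infty$. Put $r_k=2^{-\gamma k}$. There is a constant $C$ such that almost surely, for all large $k$,*
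$$|L_{k,m}(t)-L_{k,m}(u)|\le Ck2^{-k}\quad\text{for all }m\ge k\text{ and all }t,u\in D_R\text{ with }|t-u|\le r_k .$$

*Proof.* Since $\min(1,v)^2\le v^{\min(\gamma,2)}$ for $v>0$, we have
$$r_k\int\min(1,2^kx)^2\,\pi(dx)\le C.\tag{2}$$
In particular,
$$r_k\,\pi(I_k)\le C,\qquad r_k|b_k|\le C2^{-k}.\tag{3}$$

Let $N_k$ be an $r_k$-net of $D_R$. We claim that, for a large constant $\lambda$, almost surely the following hold for all large $k$.

* (i) For each $z\in N_k$, at most $\lambda k$ hyperplanes with $|X_n|\in I_k$ pass within distance $r_k$ of $z$.
* (ii) If $z,z'\in N_k\cup N_{k+1}$ and $|z-z'|\le3r_k$, then $\sup_{m\ge k}|L_{k,m}(z)-L_{k,m}(z')|\le\lambda k2^{-k}$.

By (1) and (3), the count in (i) is Poisson with bounded mean. So it exceeds $\lambda k$ with probability at most $Ce^{-\lambda k}$.

For (ii), the sequence $Z_m=2^k(L_{k,m}(z)-L_{k,m}(z'))$ is a martingale in $m$. Each $Z_m$ is the compensated Poisson integral of a function $\varphi$ with
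$$|\varphi|\le2^k|x|\,\mathbf 1\{|x|\le2^{-k},\ |\rho-\langle s,z\rangle|\le3r_k\}\le1 .$$
By (1) and (2),
$$\mathbb Ee^{\pm Z_m}=\exp\int(e^{\pm\varphi}-1\mp\varphi)\,d\Lambda\le\exp\int\varphi^2\,d\Lambda\le C .$$
Doob's inequality gives $\mathbb P(\sup_m|Z_m|>\lambda k)\le Ce^{-\lambda k}$. There are $O(4^{\gamma dk})$ conditions at level $k$, so the Borel–Cantelli lemma proves the claim.

For $t\in D_R$, choose $t_j\in N_j$ with $|t-t_j|\le r_j$. Then
$$L_{k,m}(t)-L_{k,m}(t_k)=\sum_{j=k+1}^{m}\big[L_j(t)-L_j(t_j)\big]+\sum_{j=k}^{m-1}\big[L_{j,m}(t_{j+1})-L_{j,m}(t_j)\big].$$
Indeed, for each $k<i\le m$, the terms of the second sum that involve $L_i$ telescope to $L_i(t_i)-L_i(t_k)$.

For large $k$, the $j$th term of the first sum is $O(j2^{-j})$ by (i) and (3). The $j$th term of the second sum is $O(j2^{-j})$ by (ii). So the left side is $O(k2^{-k})$. Apply this to both $t$ and $u$, and apply (ii) to the pair $t_k,u_k$. ∎

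From now on we assume the conclusion of Lemma 1 for all $R$, for $\gamma=2$ and for all rational $\gamma>\beta$.

**Convergence of the series.** For fixed $z$, the variables $L_j(z)$, $j\ge1$, are independent and centred, with total variance at most $2|z|\int x^2d\pi$. So almost surely their sum converges at every point of every net $N_k$.

Take $\gamma=2$ and $k$ large. For $m'\ge m\ge k$ we have $L_{m,m'}=L_{k,m'}-L_{k,m}$, so
$$\sup_{D_R}|L_{m,m'}|\le\max_{N_k}|L_{m,m'}|+2Ck2^{-k}.$$
Let $m,m'\to\infty$ and then $k\to\infty$. This shows that the series converges locally uniformly. Consequently $L$ is locally bounded, and Lemma 1 also holds with $m=\infty$.

**Lemma 2.** *Almost surely, $A(t)\le1/\beta$ for all $t\notin J$.*

*Proof.* We may assume $\beta>0$. Fix $R$, a rational $\alpha>1/\beta$, and $\gamma\in(1/\alpha,\beta)$. There is a sequence of values $y\to0$ along which $T(y)\ge y^{-\gamma}$, since otherwise $\beta\le\gamma$.

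Put $r=y^{1/\alpha}/3$. Consider the event that some point of an $r$-net of $D_R$ is farther than $r$ from every hyperplane with $|X_n|\ge y$. By (1), its probability is $O(r^{-d}e^{-2rT(y)})$, which tends to $0$ along the sequence.

So almost surely there are arbitrarily small $y$ for which every $t\in D_R$ has an index $n$ with
$$\operatorname{dist}(t,H_n)<y^{1/\alpha}\le|X_n|^{1/\alpha}.$$
If $t\notin J$, local finiteness forces these $|X_n|$ to tend to $0$ with $y$. Hence $t\in K(\alpha)$. ∎

**Proposition 3.** *Almost surely, $\alpha_L=0$ on $J$ and $\alpha_L=A$ off $J$. Moreover $\alpha_{L+\psi}\le\alpha_L$ for every continuous function $\psi$.*

*Proof. Upper bound.* Let $Z=L+\psi$, and consider its oscillation
$$\omega(u)=\lim_{r\to0}\operatorname{diam}\{Z(v):|v-u|<r\},$$
which is upper semicontinuous. Suppose $u$ lies on $H_n$ and on no other hyperplane. By uniform convergence, $Z-X_n\mathbf 1_{\{\rho_n<\langle s_n,\cdot\rangle\}}$ is continuous at $u$, so $\omega(u)=|X_n|$. Such points are dense in $H_n$. Hence $\omega\ge|X_n|$ on all of $H_n$.

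If $Z\in C^\alpha(t)$, then $\omega(u)\le C|u-t|^\alpha$ near $t$. Therefore
$$|X_n|\le C\operatorname{dist}(t,H_n)^\alpha$$
for every $H_n$ close enough to $t$. This excludes $t\in J$. It also excludes $t\in K(\alpha')$ for $\alpha'<\alpha$, which would give $|X_n|\le C|X_n|^{\alpha/\alpha'}$ for arbitrarily small $|X_n|$. Thus $\alpha_Z=0$ on $J$ and $\alpha_Z\le A$ off $J$.

*Lower bound.* Let $t\notin J$, and let $\alpha\in(0,A(t))$ be rational with $\alpha\ne1$. By Lemma 2, $\gamma=1/\alpha$ exceeds $\beta$, so Lemma 1 and (3) apply with this $\gamma$.

There is an $\eta$ with $t\notin O(\alpha,\eta)$, and the hyperplanes with $|X_n|\ge\eta$ stay at a positive distance from $t$. So for large $k$, no hyperplane with $|X_n|>2^{-k}$ meets the ball $\{u:|u-t|\le r_k\}$. On this ball $L_0+\dots+L_k$ is affine, and Lemma 1 gives
$$L(u)-L(t)=-\langle b_1+\dots+b_k,\,u-t\rangle+O(k2^{-k}).$$

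By (3), $|b_j|\le C2^{(\gamma-1)j}$. Put $b=0$ if $\alpha<1$, and $b=\sum_jb_j$ if $\alpha>1$. In both cases a geometric sum gives $r_k|b_1+\dots+b_k-b|\le C2^{-k}$. Choosing $k$ with $r_{k+1}<|u-t|\le r_k$, we obtain
$$|L(u)-L(t)+\langle b,u-t\rangle|\le Ck2^{-k}\le C|u-t|^\alpha\log\frac1{|u-t|}.$$
Hence $\alpha_L(t)\ge\alpha$. Let $\alpha\uparrow A(t)$. ∎

In particular, for finite $h$,
$$E'(h)=\bigcap_n(\mathbb R^d\setminus H_n)\ \cap\ \bigcap_{i\ge1}O(h+1/i,\,1/i),\tag{4}$$
and this is a $G_\delta$ set.

## 4. The size of the singularity sets

Both the upper and the lower bound come from comparing tails.

**Lemma 4.** *Let $\sigma_1,\sigma_2$ be measures on a bounded interval $(0,c]$, finite on each $[y,c]$. Suppose that $\sigma_1([y,c])\le C\sigma_2([y,c])$ for all small $y$. If $\varphi:(0,c]\to[0,\infty)$ is nondecreasing and $\int\varphi\,d\sigma_2<\infty$, then $\int\varphi\,d\sigma_1<\infty$.*

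*Proof.* There is a constant $C'$ such that $\sigma_1(I)\le C\sigma_2(I)+C'$ for all intervals $I=[y,c]$. By monotone limits the same holds for $I=(y,c]$. Take $I=\{\varphi>v\}$ and integrate over $0<v<\varphi(c)$. ∎

**Proposition 5.** *Almost surely, for all $\alpha>0$ and $g\in\mathfrak D_1$ with $\int g(x^{1/\alpha})\,d\pi<\infty$, we have $\mathcal H^{\hat g}(K(\alpha)\cup J)=0$.*

*Proof.* Fix $R$. As $y$ decreases, the count
$$\#\{n:\rho_n\le R+1,\ y\le|X_n|\le1\}$$
is distributed as a unit-rate Poisson process read at time $2(R+1)T(y)$. By the strong law it is almost surely $O(T(y))$ as $y\to0$; this is trivial if $T$ is bounded. On this event, Lemma 4 gives
$$\sum_{\rho_n\le R+1,\ |X_n|\le1}g(|X_n|^{1/\alpha})<\infty$$
for all $\alpha$ and $g$ as in the statement.

For $r\le1$, the part of $D_R$ within distance $r$ of a hyperplane is covered by $O(r^{1-d})$ sets of diameter $r$, at $\hat g$-cost $O(g(r))$. So every hyperplane is $\mathcal H^{\hat g}$-null. Likewise $O(\alpha,\eta)\cap D_R$ is covered at a cost bounded by a constant times the part of the above series with $|X_n|<\eta$. Let $\eta\to0$. ∎

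For the lower bound, suppose that $\pi$ has infinite mass. The function $T$ is finite, nonincreasing and left-continuous, so we can define
$$y_k=\max\{y\in(0,1]:T(y)\ge2^k\},\qquad w_k=1/T(y_k)\le2^{-k}.$$
Note that $y_k\to0$. Put
$$\Omega_k=\bigcup_{y_k\le|X_n|\le1}\{t:\operatorname{dist}(t,H_n)\le w_k\}.$$
The next lemma is the only further probabilistic input.

**Lemma 6.** *Almost surely, $\operatorname{vol}(S\cap\Omega_k)\to(1-e^{-2})\operatorname{vol}(S)$ for every compact set $S$.*

*Proof.* Let
$$\Sigma_t=\{(\rho,s,x):|\rho-\langle s,t\rangle|\le w_k,\ y_k\le|x|\le1\}.$$
By (1), $\Lambda(\Sigma_t)=2$. We have $t\notin\Omega_k$ exactly when $\Sigma_t$ contains no atom. So $\mathbb P(t\in\Omega_k)=1-e^{-2}$, and
$$\operatorname{Cov}\big(\mathbf 1_{\Omega_k}(t),\mathbf 1_{\Omega_k}(u)\big)=e^{-4+\Lambda(\Sigma_t\cap\Sigma_u)}-e^{-4}\le\Lambda(\Sigma_t\cap\Sigma_u).$$

Fix a dyadic cube $Q$. For given $(\rho,s,x)$, the points $u\in Q$ with $(\rho,s,x)\in\Sigma_u$ lie in a slab of width $2w_k$, so they have volume $O(w_k)$. By Fubini's theorem,
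$$\operatorname{Var}\operatorname{vol}(Q\cap\Omega_k)\le\int_Q\int_Q\Lambda(\Sigma_t\cap\Sigma_u)\,du\,dt=O(2^{-k}).$$
These variances are summable, so almost surely the stated limit holds for all dyadic cubes. It extends to all compact sets, because these are approximated in volume by finite disjoint unions of dyadic cubes. ∎

**Proposition 7.** *Almost surely the following holds. Let $g\in\mathfrak D_1$ and $h_\nu(g)\le h<\infty$. Let $f\in\mathfrak D_d$ satisfy $f\ge\hat g$ near $0$. Then*
$$\mathcal M^f_\delta(E'(h)\cap U)=\mathcal M^f_\delta(U)\quad\text{for all open }U\text{ and all }0<\delta\le\varepsilon_f .$$

*Proof.* The hypothesis $h_\nu(g)<\infty$ forces $\pi$ to have infinite mass. We argue deterministically, assuming (4) and the conclusion of Lemma 6. In this proof, "cube" means a half-open dyadic cube of diameter less than $\delta$.

Let $(Q_i)$ be a cover of $E'(h)\cap U$ by cubes, with $\sum f(|Q_i|)<\infty$. It suffices to cover $U$ at no greater cost.

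**Step 1: enlarge the cover.** Call a cube $Q$ *heavy* if
$$\sum_{Q_i\subset Q}f(|Q_i|)\ge f(|Q|).$$
Let $\mathcal P$ be the family of maximal heavy cubes. Each $Q_i$ is heavy, so it lies in a member of $\mathcal P$. The members of $\mathcal P$ are disjoint, so
$$\sum_{P\in\mathcal P}f(|P|)\le\sum_if(|Q_i|)<\infty.\tag{5}$$
Let $F=\mathbb R^d\setminus\bigcup_{P\in\mathcal P}P$. We will show that $U\cap F=\emptyset$, which by (5) finishes the proof.

We first note the following property.

> $(*)$ A cube $Q$ that lies in no member of $\mathcal P$ meets $F$ in positive volume.

Indeed, such a $Q$ is not heavy, and every $P\in\mathcal P$ that meets $Q$ is contained in $Q$. Since $f(r)/r^d$ is nonincreasing,
$$\sum_{P\subset Q}\frac{\operatorname{vol}P}{\operatorname{vol}Q}\le\sum_{P\subset Q}\frac{f(|P|)}{f(|Q|)}\le\sum_{Q_i\subset Q}\frac{f(|Q_i|)}{f(|Q|)}<1 .$$
By $(*)$, every open set that meets $F$ meets it in positive volume. In particular, $F\setminus H_n$ is dense in $F$ for each $n$.

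**Step 2: for $\alpha>h$ and $0<\eta\le1$, the set $O(\alpha,\eta)\cap F$ is dense in $F$.** Suppose instead that an open set $V$ meets $F$ while
$$V\cap F\cap O(\alpha,\eta)=\emptyset .$$
The hyperplanes with $|X_n|\ge\eta$ form a closed null set. Removing it from $V$, we may assume that $V$ meets none of them. Choose a compact set $S\subset V\cap F$ of positive volume.

Let $t\in S\cap\Omega_k$. Then $\operatorname{dist}(t,H_n)\le2^{-k}$ for some $n$ with $|X_n|\ge y_k$. Some coordinate of $s_n$ has modulus at least $d^{-1/2}$. So we can reach a point $u\in H_n$ from $t$ by moving a distance at most $\sqrt d\,2^{-k}$ *parallel to a coordinate axis*. Let $Q$ be the dyadic cube containing $u$ with
$$\tfrac12y_k^{1/\alpha}\le|Q|<y_k^{1/\alpha}.$$

For $k$ large, uniformly in $t$, we have $|Q|<\delta$ and $Q\subset V$. Then $H_n$ meets $V$, so $|X_n|<\eta$ and $Q\subset O(\alpha,\eta)$. Hence $Q$ misses $F$. By $(*)$, $Q$ lies in some $P\in\mathcal P$, and this $P$ satisfies $(2|P|)^\alpha\ge y_k$.

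Now $u\in P$, whereas $t\notin P$ because $t\in F$. So $t$ lies in one of the $2d$ boxes of height $\sqrt d\,2^{-k}$ erected on the faces of $P$. Summing the volumes of these boxes gives
$$\operatorname{vol}(S\cap\Omega_k)\le2d^{3/2}\,2^{-k}M(y_k),\qquad\text{where}\quad M(y)=\sum_{P\in\mathcal P:\ (2|P|)^\alpha\ge y}|P|^{d-1}.$$
By Lemma 6, there is $c>0$ with $M(y_k)\ge c2^k$ for all large $k$. Given a small $y$, choose $k$ with $2^k\le T(y)<2^{k+1}$. Then $y\le y_k$, so
$$M(y)\ge M(y_k)\ge\tfrac c2\,T(y).\tag{6}$$

On the other hand, (5) shows that only finitely many $P$ exceed any given size. The small ones satisfy $|P|^{d-1}g(2|P|)\le2\hat g(|P|)\le2f(|P|)$. Therefore
$$\sum_{P\in\mathcal P}|P|^{d-1}g(2|P|)<\infty .$$
Apply Lemma 4 with $\varphi(x)=g(x^{1/\alpha})$ and $\sigma_1=\pi$, and let $\sigma_2$ put mass $|P|^{d-1}$ at the point $(2|P|)^\alpha$ for each $P\in\mathcal P$. The tail hypothesis is (6). We obtain $\int g(x^{1/\alpha})\,d\pi<\infty$, which contradicts $\alpha>h_\nu(g)$.

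**Step 3: apply Baire's theorem.** Half-open cubes are $F_\sigma$ sets, so $F$ is a $G_\delta$ subset of $\mathbb R^d$ and hence a Baire space. By (4) and Steps 1 and 2, $E'(h)\cap F$ is a countable intersection of dense open subsets of $F$. So it is dense in $F$.

But it misses the open set $U$, because $\mathcal P$ covers $E'(h)\cap U$. Hence $U\cap F=\emptyset$. ∎

## 5. Proof of the Theorem

Locally uniform convergence was proved in Section 3. We work on the intersection of the almost sure events above, none of which depends on $h$, $g$ or $W$.

For Borel $S$, $f\in\mathfrak D_d$ and $0<\delta\le\varepsilon_f$, we have the standard bounds
$$\operatorname{vol}(S)\inf_{0<r<\delta}\frac{f(r)}{r^d}\le\mathcal M^f_\delta(S)\le C_d\,\mathcal H^f(S),\tag{7}$$
where the infimum is positive. The first holds because $\operatorname{vol}Q\le|Q|^d$. For the second, a set of small diameter $r>0$ is covered by $2^d$ dyadic cubes of diameter at most $2\sqrt d\,r$, and $f(2\sqrt d\,r)\le(2\sqrt d)^df(r)$.

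**Part (b).** Choose $\alpha\in(h,h_\nu(g))$. By Proposition 3, both $E(h)$ and $E'(h)$ lie in $K(\alpha)\cup J$. This set is $\mathcal H^{\hat g}$-null by Proposition 5.

By dominated convergence, there are numbers $0<c_k\le2^{-k}$ with $\int\min(g(x^{1/\alpha}),c_k)\,d\pi\le2^{-k}$. Put
$$g_1=\sum_{k\ge1}\min(g,c_k).$$
Then $g_1\in\mathfrak D_1$ and $\int g_1(x^{1/\alpha})\,d\pi<\infty$. Also $g_1/g=\sum_k\min(1,c_k/g)$ tends monotonically to infinity at $0$, so $f=\hat g_1$ satisfies $f\prec\hat g$. Proposition 5 and (7) give
$$\mathcal M^f_{\varepsilon_f}(E'(h)\cap W)=0<\mathcal M^f_{\varepsilon_f}(W).$$
Hence $E'(h)\notin\mathrm G^{\hat g}(W)$.

**Part (c).** Membership in $\mathrm G^{\hat g}(W)$ follows at once from (4) and Proposition 7.

Next, $g(r)/r\to\infty$ as $r\to0$. Otherwise $g(r)=O(r)$, which would give $h_\nu(g)\ge1/\beta$. By (7) and Proposition 7 with $f=\hat g$,
$$C_d\,\mathcal H^{\hat g}(E'(h)\cap W)\ge\mathcal M^{\hat g}_\delta(W)\ge\operatorname{vol}(W)\inf_{0<r<\delta}\frac{g(r)}r ,$$
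and the right side tends to infinity as $\delta\to0$.

If $h=h_\nu(g)$, then $E'(h)\setminus E(h)$ is covered by the sets $K(\alpha)$ with rational $\alpha\in(0,h)$. These are $\mathcal H^{\hat g}$-null by Proposition 5, so $\mathcal H^{\hat g}(E(h)\cap W)=\infty$.

**Part (a).** Lemma 2 and Proposition 3 give $\alpha_L\le1/\beta$ everywhere. Proposition 5 with $g(r)=r$ shows that $K(\alpha)\cup J$ is Lebesgue-null for every $\alpha<1/\beta$. So $\alpha_L=1/\beta$ almost everywhere, which also gives the dimension at $h=1/\beta$.

Now let $\beta>0$ and $h<1/\beta$. For $g(r)=r^\theta$ with $0<\theta\le1$, we have $h_\nu(g)=\theta/\beta$. Part (b) with $\theta\downarrow\beta h$ gives $\dim_{\rm H}E(h)\le d-1+\beta h$.

For $h>0$, part (c) with $\theta=\beta h$ gives the matching lower bound in $W$. For $h=0$, note that each $K(\alpha)$ lies in the closure of $J$, so $J$ is dense by Lemma 2. Thus $E(0)\cap W$ contains a nonempty relatively open piece of a hyperplane, which has dimension $d-1$.

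**Part (d).** Linear functions do not change Hölder exponents, so we may assume $a=0$ and $\mu\ne0$. Kolmogorov's criterion gives $\alpha_B\ge1/2$ everywhere.

For the reverse inequality we use the classical argument of [DEK]. Choose a unit vector $v$ with $\int|\langle s,v\rangle|\,d\mu>0$. Along each line parallel to $v$, the increments of $B$ are those of a Brownian motion with a fixed positive variance. Fix $R$, a rational $\alpha\in(1/2,1)$, and an integer $q$ with $q(\alpha-1/2)>d$.

Suppose $\alpha_B(t)>\alpha$ for some $t\in D_R$. Then $B(u)-B(t)=o(|u-t|^\alpha)$. So for every large $n$, a point $z\in n^{-1}\mathbb Z^d$ nearest to $t$ lies in $D_{R+1}$ and satisfies
$$|B(z+iv/n)-B(z+(i-1)v/n)|\le n^{-\alpha},\qquad i=1,\dots,q.$$
The probability that some $z\in n^{-1}\mathbb Z^d\cap D_{R+1}$ has this property is $O(n^{d-q(\alpha-1/2)})$, which tends to $0$. Hence almost surely $\alpha_B\equiv1/2$.

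The exponent of a sum or difference is at least the minimum of the two exponents, so $\alpha_Y\ge\min(\alpha_L,1/2)$. Proposition 3 with $\psi=B$ gives $\alpha_Y\le\alpha_L$. Since $B=Y-L$, it follows that
$$\tfrac12=\alpha_B\ge\min(\alpha_Y,\alpha_L)=\alpha_Y .$$
Thus $\alpha_Y=\min(\alpha_L,1/2)$. The stated dimensions follow from (a), because $1/2\le1/\beta$. ∎
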